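\documentclass[a4paper, reqno]{amsart}

\usepackage[UKenglish]{babel}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*)}

\newtheoremstyle{repeat}{}{}{\itshape}{}{\bfseries}{.}{.5em}{#3, repeated}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{repeat}
\newtheorem*{repeated-theorem}{Repeat}

\renewcommand{\L}{\mathcal{L}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Aut}{Aut}
\renewcommand{\d}{\operatorname{d}}
\renewcommand{\phi}{\varphi}

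\title{The modelling property in positive logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In full first-order logic a locally finite structure has the modelling property exactly when its age is a Ramsey class. We show that this fails in positive logic, even for thick theories, and we determine what holds instead. We characterise combinatorially the structures with the modelling property in all thick theories, and those with the modelling property in all positive theories. The first class contains the ordered vector spaces over finite fields and the relational structures satisfying the Ramsey criterion of Hubi\v{c}ka and Ne\v{s}et\v{r}il. The second class is strictly smaller, and it is not Borel. It contains an s-tree precisely when the levels of that tree are well-ordered, so thickness cannot be dropped for the trees used in the theory of Kim-independence.
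\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
A structure $I$ has the modelling property if any family of parameters indexed by $I$ can be replaced by an $I$-indiscernible family that keeps every formula holding uniformly in the original one. In full first-order logic this property is well understood. By a theorem of Scow \cite[Theorem 3.12]{Sco15}, in the form given by Meir and Papadopoulos \cite[Theorem A]{MP22}, an infinite locally finite structure has it if and only if its age is a Ramsey class. Each structural Ramsey theorem thus provides a kind of indiscernibles.

The literature on positive logic treats particular indexing structures. Indiscernible sequences exist by the Erd\H{o}s--Rado theorem \cite[Lemma 1.2]{BY03a}. Dobrowolski and Kamsma \cite[Proposition 5.8]{DK22} proved a modelling theorem for s-trees, from which Kamsma \cite{Kam24} derived modelling theorems for str-trees, str$_0$-trees and arrays. These results on trees and arrays assume that the theory is thick, and \cite{Kam24} leaves open whether that is needed. For non-elementary classes in general, Boney \cite{Bon18} obtains generalised indiscernibles from partition relations with infinitely many colours. Two general questions remain. Which structures have the modelling property in positive logic? Does the answer depend on thickness? We answer both.

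The difficulty is that a positive formula can fail for infinitely many different reasons, so that there is no reduction to finitely many colours. We use the fact that the colourings which arise still obey a compactness theorem. This leads to two rules for generating finite structures, one for thick theories and one for arbitrary theories, and these rules decide the modelling property.

\textbf{Main results.} Call the quantifier-free type of a finite tuple of distinct elements of $I$ a \emph{shape}. For shapes $A$ and $B$ let $X_{A,B}$ be the hypergraph whose points are the tuples of shape $A$, and in which each tuple of shape $B$ contributes the edge listing its subtuples of shape $A$. A \emph{loop} is an edge whose entries are all equal. The Ramsey property says that every \emph{finite} homomorphic image of $X_{A,B}$ has a loop. For thick theories one must replace finiteness by atomic compactness (Definition \ref{def:compact}).

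\begin{theorem}[thick modelling]\label{thm:thick}
The following are equivalent for a structure $I$:
\begin{enumerate}
\item $I$ has the modelling property in every thick theory;
\item $I$ has the modelling property in every semi-Hausdorff theory;
\item for all shapes $A, B$, every atomically compact structure to which $X_{A,B}$ maps homomorphically has a loop;
\item for all shapes $A, B$, the pigeonhole closure of $X_{A,B}$ contains a structure with a loop.
\end{enumerate}
\end{theorem}

For arbitrary theories all $B$ have to be treated at once, in a single structure $X_A$. The two closures are given in Definitions \ref{def:pigeonhole} and \ref{def:marking}. They mention neither theories nor infinite cardinals.

\begin{theorem}[general modelling]\label{thm:general}
A structure $I$ has the modelling property in every positive theory if and only if, for every shape $A$, the marking closure of $X_A$ contains every fully marked finite part of $X_A$.
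\end{theorem}

The two conditions already differ on trees. Let $\T(\Lambda)$ be the infinitely branching s-tree whose levels form the non-empty linear order $\Lambda$, so that $\T(\omega) = \omega^{<\omega}$.

\begin{theorem}[tree modelling]\label{thm:trees}
The tree $\T(\Lambda)$ has the modelling property in every thick theory. It has the modelling property in every positive theory if and only if $\Lambda$ is well-ordered.
\end{theorem}

The first sentence is essentially contained in \cite{DK22}. The second shows that modelling fails without thickness for the trees $\T_\alpha$ of Kaplan and Ramsey \cite{KR20} whenever $\alpha$ is infinite. It also shows that the condition in Theorem \ref{thm:general} is complete coanalytic (Corollary \ref{cor:complexity}). So no Borel condition, such as the Ramsey property, could take its place.

Theorem \ref{thm:thick} makes much of structural Ramsey theory available in thick theories. Part (ii) below covers ordered free amalgamation classes, partial orders with a linear extension and ordered rational metric spaces.

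\begin{theorem}\label{thm:examples}
\leavevmode
\begin{enumerate}
\item The ordered vector space $\F^{(\omega)}$ over a finite field $\F$ has the modelling property in every thick theory, but not in every positive theory.
\item Every ordered homogeneous relational structure that satisfies the Hubi\v{c}ka--Ne\v{s}et\v{r}il condition has the modelling property in every thick theory.
\end{enumerate}
\end{theorem}

One might now expect Scow's theorem to hold for thick theories. As an application of the above we show that it does not.

\begin{theorem}\label{thm:counterexample}
There is a countable ordered homogeneous relational structure whose age is a Ramsey class, and which fails to have the modelling property in some semi-Hausdorff, hence thick, theory.
\end{theorem}

Full first-order theories, thick theories and arbitrary positive theories therefore admit three different classes of indexing structures.

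\section{Preliminaries}
Our setting is that of \cite[Section 2]{Kam24}; proofs of the basic facts can be found in \cite{BYP07, Kam25}. Formulas are positive existential. Theories are h-inductive, possibly many-sorted, and have the joint continuation property (JCP). A homomorphism is an \emph{immersion} if it also reflects formulas. A model of $T$ is \emph{positively closed} (p.c.) if every homomorphism from it to a model of $T$ is an immersion. Every model maps to a p.c.\ model.

We work in a monster model $\MM$, which is p.c., homogeneous and saturated for small sets of formulas. Every small model maps into $\MM$. A \emph{type} is the set of all formulas satisfied by some tuple in $\MM$, and \emph{consistent} means realised in $\MM$. By compactness, a projection of a type-definable set is type-definable.

\begin{remark}\label{rem:maximal}
Let $M$ be p.c.\ and let $P$ be a unary predicate. If adding an element $a$ to $P$ produces another model of $T$, then $a$ was already in $P$, because the identity map is an immersion.
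\end{remark}

\begin{definition}[\cite{BY03b}]
We write $\d_C(a,b) \leq 1$ if $a$ and $b$ lie on a $C$-indiscernible sequence, and $\d_C(a,b) \leq 2$ if $\d_C(a,c) \leq 1$ and $\d_C(c,b) \leq 1$ for some $c$. A theory is \emph{thick} if being an indiscernible sequence is type-definable. In that case $\d_C(x,y) \leq 2$ is type-definable over $C$. A theory is \emph{semi-Hausdorff} if equality of types is type-definable, which implies thickness.
\end{definition}

\begin{fact}[Erd\H{o}s--Rado]\label{fact:er}
Let $\mu$ be infinite and $r < \omega$. Every colouring with $\mu$ colours of the $r$-element subsets of a set of size at least $\beth_\omega(\mu)$ has an infinite homogeneous set. For $r = 2$ and $\mu = \aleph_0$, any size greater than $2^{\aleph_0}$ suffices.
\end{fact}

The next lemma is standard; compare \cite[Section 2]{DK22}.

\begin{lemma}\label{lem:base}
For every small $C$ and every length of tuples there is a small $C' \supseteq C$ such that $a \equiv_{C'} b$ implies $\d_C(a,b) \leq 2$ for tuples of that length.
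\end{lemma}
\begin{proof}
Take a maximal set of tuples no two of which lie on a $C$-indiscernible sequence. It is small, since an indiscernible sequence can be based on any long enough sequence \cite[Lemma 1.2]{BY03a}. Add its members to $C$ to obtain $C'$. By maximality $\d_C(a,c) \leq 1$ for some member $c$, and then $a \equiv_{C'} b$ gives $\d_C(b,c) \leq 1$.
\end{proof}

\begin{definition}\label{def:compact}
A non-empty structure $Y$ is \emph{atomically compact}, or just \emph{compact}, if every set of atomic formulas with parameters in $Y$, in any number of variables, that is finitely satisfiable in $Y$ is satisfiable in $Y$.
\end{definition}

\begin{remark}\label{rem:pp}
Finite structures are compact. If $Y$ is compact, then so is any structure on a finite power of $Y$ whose relations are primitive positive definable in $Y$. To see this, replace each atomic formula by its definition, using fresh variables for the quantified ones.
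\end{remark}

\noindent\textbf{Conventions.}
\begin{itemize}
\item Indexing structures and parameter sets are small. The tuples in an indexed family all have the same length and sorts.
\item For a tuple $\bar\eta$ and a non-empty tuple $u$ of distinct positions, in any order, $\bar\eta|u$ is the corresponding \emph{subtuple}. We write $a_{\bar\eta}$ for $(a_{\eta_1}, \ldots, a_{\eta_n})$.
\item We write $X \to Y$, and say that $X$ \emph{maps to} $Y$, if there is a homomorphism from $X$ to $Y$.
\end{itemize}

\section{Generalised indiscernibles}
\begin{definition}
A family $(b_i)_{i \in I}$ is \emph{$I$-indiscernible over $C$} if $b_{\bar\eta} \equiv_C b_{\bar\nu}$ whenever $\bar\eta$ and $\bar\nu$ have the same shape. A \emph{scheme} $\Sigma$ over $C$ assigns a partial type $\Sigma^B$ over $C$ to each shape $B$ of $I$. A family indexed by a subset of $I$ \emph{satisfies} $\Sigma$ if $\models \Sigma^B(b_{\bar\eta})$ for every $B$ and every $\bar\eta$ of shape $B$ in that subset. The \emph{EM-type} of $(a_i)_{i \in I}$ over $C$ is the largest scheme over $C$ that it satisfies.

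The structure $I$ has the \emph{modelling property in $T$} if for all $(a_i)_{i \in I}$ and $C$, the EM-type of $(a_i)_{i \in I}$ over $C$ is satisfied by a family that is $I$-indiscernible over $C$.
\end{definition}

This is the conclusion of the modelling theorems in \cite{Kam24}. We call a scheme \emph{consistent} if some $I$-indexed family satisfies it. By compactness it is enough that every finite subset of $I$ indexes such a family. In particular, the modelling property depends only on which shapes are realised in $I$.

\begin{definition}\label{def:XA}
Fix a shape $A$. For a shape $B$ let $u_1, \ldots, u_m$ list all $u$ such that $\bar\eta|u$ has shape $A$ when $\bar\eta$ has shape $B$. We only consider those $B$ for which $m \geq 1$. Put
\[
E_B = \{ (\bar\eta|u_1, \ldots, \bar\eta|u_m) : \bar\eta \text{ has shape } B \}.
\]
Let $X_A$ be the set of tuples of shape $A$, equipped with all the relations $E_B$. Let $X_{A,B}$ be its reduct to $E_B$.
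\end{definition}

Given a scheme $\Sigma$ and a shape $A$, let $\Theta_B(y_1, \ldots, y_m)$ be the partial type saying that there is a family $b_{\bar\eta}$, indexed by a tuple $\bar\eta$ of shape $B$, that satisfies $\Sigma$ and has $b_{\bar\eta|u_j} = y_j$ for all $j$. It does not depend on the choice of $\bar\eta$. The following lemma is how we will prove that modelling holds.

\begin{lemma}\label{lem:reduction}
Suppose that for every consistent scheme $\Sigma$ over any $C$, and every shape $A$, one of the following holds:
\begin{enumerate}
\item there is a type $q$ over $C$ such that each $\Theta_B$ has a realisation all of whose entries realise $q$;
\item $T$ is thick and each $\Theta_B$ has a realisation $(b_1, \ldots, b_m)$ with $\d_C(b_j, b_l) \leq 2$ for all $j, l$.
\end{enumerate}
Then $I$ has the modelling property in $T$.
\end{lemma}
\begin{proof}
In case (i) add $q$ to $\Sigma^A$. In case (ii) add the conditions $\d_C(x_{u_j}, x_{u_l}) \leq 2$ to each $\Sigma^B$. The new scheme is consistent, because every finite subset of $I$ lies in a tuple of one of the shapes $B$. In any family that satisfies it, all tuples indexed by members of $X_A$ have the same type over $C$. Now start from an EM-type and treat the shapes $A$ one after another, taking unions at limit stages.
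\end{proof}

The next lemma goes in the other direction. For a one-sorted theory $T_0$, with sort $W$, let $T_0^A$ be obtained by adding a sort $V$, a symbol for inequality on $V$, and a function symbol $f \colon V^r \to W$, where $r$ is the length of $A$. There are no axioms about $f$. This theory has JCP: take a common continuation of the sorts $W$ and the disjoint union of the sorts $V$, and extend $f$ arbitrarily.

\begin{lemma}\label{lem:test}
Let $X$ be $X_A$ or $X_{A,B}$, and let the language of $T_0$ contain that of $X$. Suppose that $X$ maps to a model of $T_0$ and that $I$ has the modelling property in $T_0^A$. Then there is a homomorphism from $X$ to a p.c.\ model of $T_0$ such that all points of the image satisfy the same formulas.
\end{lemma}
\begin{proof}
The sort $W$ of the monster model of $T_0^A$ is a p.c.\ model of $T_0$, since each of its continuations extends to a continuation of the monster by composing with $f$. A homomorphism $h$ from $X$ to a model of $T_0$ gives a model of $T_0^A$ with $V = I$ and with $f$ extending $h$. Mapping it into the monster we obtain a family $(a_i)_{i \in I}$. Its EM-type contains $E_B(f(x_{u_1}), \ldots, f(x_{u_m}))$ at the shape $B$, for each relation $E_B$ of $X$. If $(b_i)_{i \in I}$ is indiscernible and satisfies this EM-type, then $\bar\eta \mapsto f(b_{\bar\eta})$ is as required.
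\end{proof}

\begin{definition}
A \emph{configuration} is a relational structure with finitely many elements and finitely many instances of relations. A \emph{finite part} of a structure is a configuration contained in it, not necessarily as an induced substructure. An \emph{ideal} is a class $\I$ of configurations that is closed under disjoint unions and contains every configuration that maps to one of its members.

For an ideal $\I$ let $T_\I$ be the theory which says that no configuration outside $\I$ maps to the model. Its models are the structures whose finite parts lie in $\I$. They are closed under disjoint unions, so $T_\I$ has JCP.
\end{definition}

\section{The thick modelling theorem}
In this section configurations have a single relation.

\begin{definition}\label{def:pigeonhole}
Let $v, w$ be distinct points of a configuration $F$, and write $F/(v=w)$ for the result of identifying them. For an ordinal $\lambda$, the structure $K_\lambda(F,v,w)$ has a \emph{main point} for each $i < \lambda$ and, for all $i < j < \lambda$, a fresh copy of $F$ in which $v$ and $w$ are identified with the main points $i$ and $j$. An ideal $\I$ is closed under the \emph{pigeonhole rule} if
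\[
K_n(F,v,w) \in \I \text{ for all } n < \omega \quad\Longrightarrow\quad F/(v=w) \in \I.
\]
The \emph{pigeonhole closure} of $X_{A,B}$ is the least such ideal containing the finite parts of $X_{A,B}$.
\end{definition}

The following use of the Erd\H{o}s--Rado theorem goes back to Taylor \cite{Tay71}.

\begin{lemma}\label{lem:taylor}
Let $\I$ be an ideal with a non-empty member that is closed under the pigeonhole rule. Then there is a compact $Y$ such that $\I$ consists of the configurations that map to $Y$.
\end{lemma}
\begin{proof}
Let $M$ be a p.c.\ model of $T_\I$, and well-order it. For $v < w$ in $M$ the quotient map to $M/(v=w)$ is not an immersion, so the quotient is not a model. Hence $M$ has a finite part $F$ containing $v, w$ with $F/(v=w) \notin \I$. Colour $\{v,w\}$ by the isomorphism type of $(F,v,w)$. An infinite homogeneous set would give $K_n(F,v,w) \to M$ for all $n$, contradicting the pigeonhole rule. There are countably many colours, so $|M| \leq 2^{\aleph_0}$.

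Let $Y$ be a monster model of $T_\I$, saturated for sets of $2^{\aleph_0}$ formulas. The configurations that map to $Y$ are those in $\I$. A finitely satisfiable set of atomic formulas over $Y$ has a solution in an elementary extension of $Y$, and hence in a p.c.\ continuation $M$ of $Y$. As $Y \to M$ is an immersion and $|M| \leq 2^{\aleph_0}$, saturation gives a homomorphism $M \to Y$ over $Y$. This carries the solution into $Y$.
\end{proof}

\begin{repeated-theorem}[Theorem \ref{thm:thick}]
The following are equivalent for a structure $I$:
\begin{enumerate}
\item $I$ has the modelling property in every thick theory;
\item $I$ has the modelling property in every semi-Hausdorff theory;
\item for all shapes $A, B$, every atomically compact structure to which $X_{A,B}$ maps homomorphically has a loop;
\item for all shapes $A, B$, the pigeonhole closure of $X_{A,B}$ contains a structure with a loop.
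\end{enumerate}
\end{repeated-theorem}
\begin{proof}
(i) $\Rightarrow$ (ii) is immediate.

(ii) $\Rightarrow$ (iii). Let $X_{A,B} \to Y$ with $Y$ compact. Let $T_0$ be the h-inductive theory of $Y$ with a constant for each element. The positive diagram of a model of $T_0$ is finitely satisfiable in $Y$, so every model maps onto $Y$. Thus $T_0$ has JCP and $Y$ is its only p.c.\ model.

We check that $T_0^A$ is semi-Hausdorff. Consider two tuples in its monster that have the same entries in $W = Y$, the same equalities between their entries in $V$, and the same values of $f$ on corresponding entries. Glue two copies of the monster along $Y$ and along these tuples, and extend $f$ arbitrarily. Both copies are immersed in the resulting model, so the two tuples have the same type. The three conditions are also necessary for having the same type. They are type-definable, because inequality on $V$ is in the language.

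Lemma \ref{lem:test} now gives a homomorphism $X_{A,B} \to Y$ whose values all satisfy the same formulas. Since every element of $Y$ is named, it is constant, and so $Y$ has a loop.

(iii) $\Rightarrow$ (iv). Apply Lemma \ref{lem:taylor} to the pigeonhole closure to obtain $Y$. By compactness of $Y$ we have $X_{A,B} \to Y$. So $Y$ has a loop, and that loop belongs to the closure.

(iv) $\Rightarrow$ (i). Let $T$ be thick, let $\Sigma$ be a consistent scheme over $C$, and fix $A$ and $B$. For $C' \supseteq C$, a \emph{$C'$-solution} of an $E_B$-structure $F$ is a family $(c_v)_{v \in F}$ such that for every edge $(v_1, \ldots, v_m)$ of $F$ there is a realisation $(b_1, \ldots, b_m)$ of $\Theta_B$ with $b_j \equiv_{C'} c_{v_j}$ for all $j$. Call it \emph{tight} if these realisations can be chosen with $\d_{C'}(b_j, c_{v_j}) \leq 2$. By thickness, being a tight $C'$-solution is type-definable.

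Let $\I$ consist of the configurations that have a $C'$-solution for every small $C' \supseteq C$. By Lemma \ref{lem:base} they also have a tight $C'$-solution for every such $C'$. Clearly $\I$ is an ideal, and it contains the finite parts of $X_{A,B}$ because $\Sigma$ is consistent.

Suppose that $K_n(F,v,w) \in \I$ for all $n$. Given $C'$, take $\lambda$ greater than the number of types over $C'$ of the relevant length. By compactness $K_\lambda(F,v,w)$ has a tight $C'$-solution. Two main points receive tuples with the same type over $C'$. Restricting to the copy of $F$ between them, and replacing $c_w$ by $c_v$, gives a $C'$-solution of $F/(v=w)$. So $\I$ is closed under the pigeonhole rule.

By (iv) the one-point loop is in $\I$. This means that for every $C'$ there is a realisation of $\Theta_B$ whose entries have the same type over $C'$. By Lemma \ref{lem:base}, condition (ii) of Lemma \ref{lem:reduction} holds.
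\end{proof}

\section{The general modelling theorem}
Without thickness we cannot ask that two tuples have the same type without saying which type it is. So instead of identifying points we build a common type one formula at a time.

\begin{definition}\label{def:marking}
Add a unary predicate $P$ to the language of $X_A$, and call the points in $P$ \emph{marked}. Let $F$ be a configuration in this language and $v \in F$. Write $F^v$ for the result of marking $v$. For an unmarked finite part $D$ of $X_A$, let $D[F,v]$ be obtained by attaching to each $w \in D$ a fresh copy of $F$, with $v$ identified with $w$. An ideal $\I$ is closed under the \emph{marking rule} if
\[
D[F,v] \in \I \text{ for all finite parts } D \text{ of } X_A \quad\Longrightarrow\quad F^v \in \I.
\]
The \emph{marking closure} of $X_A$ is the least such ideal containing the unmarked finite parts of $X_A$. A configuration is \emph{fully marked} if all its points are marked.
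\end{definition}

\begin{example}
Let $I = (\mathbb{Q}, <)$ and let $A$ be the shape of a point. Let $F$ be a finite part of $X_A$ with exactly its first $j$ points marked, and let $v$ be the next point. Then $D[F,v]$ maps to a finite part with its first $j$ points marked, by sending the marked points of all copies of $F$ to the same $j$ points below $D$. By induction on $j$, the marking closure contains all fully marked finite parts.
\end{example}

\begin{repeated-theorem}[Theorem \ref{thm:general}]
A structure $I$ has the modelling property in every positive theory if and only if, for every shape $A$, the marking closure of $X_A$ contains every fully marked finite part of $X_A$.
\end{repeated-theorem}
\begin{proof}
Assume the condition on marking closures. Let $\Sigma$ be a consistent scheme over $C$ and fix $A$. For a structure $F$ in the language of $X_A$, let $\Theta_F((y_v)_{v \in F})$ be the union of the partial types $\Theta_B(y_{v_1}, \ldots, y_{v_m})$ over all instances $E_B(v_1, \ldots, v_m)$ in $F$. Then $\Theta_{X_A}$ is consistent. By Zorn's lemma there is a maximal set $\pi(y)$ of formulas over $C$ such that
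\[
\Theta_{X_A} \cup \bigcup_{v \in X_A} \pi(y_v)
\]
is consistent. Extend $\pi$ to a type $q$ over $C$. By Lemma \ref{lem:reduction}(i) it suffices to show that $q = \pi$.

Fix $\phi \in q$. For a marked configuration $F$ put
\[
\Gamma_F = \Theta_F \cup \bigcup_{v \in F} \pi(y_v) \cup \{ \phi(y_v) : v \text{ is marked} \}.
\]
The class $\I$ of those $F$ for which $\Gamma_F$ is consistent is an ideal containing the unmarked finite parts of $X_A$. Suppose that $D[F,v] \in \I$ for all $D$. Let $\rho(y)$ be the partial type saying that $y$ is the entry at $v$ of a realisation of $\Gamma_F$. Our assumption shows that $\Theta_{X_A} \cup \bigcup_{w \in X_A} (\pi \cup \rho)(y_w)$ is finitely satisfiable, so $\rho \subseteq \pi \subseteq q$ by maximality. A realisation of $q$ therefore extends to a realisation of $\Gamma_F$, and it satisfies $\phi$. Hence $F^v \in \I$.

So $\I$ is closed under the marking rule, and it contains all fully marked finite parts of $X_A$. By maximality once more, $\phi \in \pi$.

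For the converse let $\I$ be the marking closure of $X_A$. The unmarked structure $X_A$ is a model of $T_\I$. Lemma \ref{lem:test} gives a p.c.\ model $W$ of $T_\I$ and a homomorphism $h \colon X_A \to W$ whose values all satisfy the same formulas. Let $v$ be a value of $h$ and let $F$ be any finite part of $W$ containing $v$. A formula expresses that there is a homomorphism from $F$ sending $v$ to a given point. It holds of $v$, and so of every value of $h$. Thus $D[F,v] \to W$ for each $D$, and the marking rule gives $F^v \in \I$. As $F$ was arbitrary, marking $v$ in $W$ produces a model. By Remark \ref{rem:maximal} the point $v$ is already marked. So all fully marked finite parts of $X_A$ map to $W$, and hence lie in $\I$.
\end{proof}

\section{The tree modelling theorem}
\begin{definition}
Let $\Lambda$ be a non-empty linear order. A node of $\T(\Lambda)$ of \emph{level} $\ell(\eta) = \beta \in \Lambda$ is a function $\eta \colon \{\gamma \in \Lambda : \gamma < \beta\} \to \omega$ with finite support. We use the language of s-trees from \cite{KKS14}: the extension order $\unlhd$, the meet $\wedge$, the lexicographic order, and a predicate for each level.
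\end{definition}

The tree $\T_\alpha$ of \cite[Section 5]{KR20} consists of finitely supported functions on end segments of $\alpha$. Up to naming of levels it is $\T(\Lambda)$, where $\Lambda$ is the set of non-limit ordinals $\leq \alpha$ in reverse order.

For the next two lemmas fix a theory, a set $C$, a length for the tuples of variables $x_\eta$, and an ordinal $\alpha > 0$. Let $\mu$ be an infinite bound on the number of types over $C$ in finitely many of the $x_\eta$. Let $K$ be an ordered field of size $\beth_\omega(\mu)$, and let $J = K^{<\alpha}$ be the s-tree of all sequences, with no condition on supports. It realises the same shapes as $\T(\alpha)$.

The \emph{cone} of $\nu \in J$ is $\{\eta : \nu \unlhd \eta\}$. Let $G_\nu$ be the group of automorphisms of $J$ fixing everything outside this cone. Any choice of order automorphisms of $K$, one at each node of the cone, defines an element of $G_\nu$. So finite tuples of the same shape in the cone are conjugate under $G_\nu$.

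\begin{lemma}\label{lem:branch}
Let $\ell(\nu) \leq \beta < \alpha$ and let $Z$ be the set of nodes of level $\beta$ in the cone of $\nu$. If $Z$ is coloured with $\mu$ colours, then some colour class contains a $G_\nu$-conjugate of every finite subset of $Z$.
\end{lemma}
\begin{proof}
For finite $S \subseteq [\ell(\nu), \beta)$ and $k \geq 2$ we define \emph{$(S,k)$-fans} recursively. An $(\emptyset,k)$-fan is a single node of $Z$. Otherwise an $(S,k)$-fan is a union of $k$ many $(S \setminus \{\min S\}, k)$-fans, lying in the cones of distinct immediate successors of one node of level $\min S$. Each finite subset of $Z$ can be moved by $G_\nu$ into any $(S,k)$-fan, provided that $k$ bounds its size and $S$ contains the levels at which it splits. So if the lemma fails, then for each colour $c$ there are $S_c$ and $k_c$ such that no $(S_c, k_c)$-fan has colour $c$.

Call a node $\eta \unrhd \nu$ of level at most $\beta$ \emph{$c$-poor} if its cone contains no $(S_c \cap [\ell(\eta), \beta), k_c)$-fan of colour $c$. The node $\nu$ is $c$-poor for all $c$. If $\eta$ is $c$-poor and $\ell(\eta) < \beta$, then fewer than $k_c$ of its immediate successors fail to be $c$-poor. Since $|K| > \mu$, a node of level below $\beta$ that is poor for all colours has an immediate successor that is poor for all colours. At a limit level, a union of $c$-poor nodes is $c$-poor, because $S_c$ is finite. By recursion we reach a node of $Z$ that is poor for its own colour, which is absurd.
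\end{proof}

For a finite antichain $\Xi \subseteq J$ write $G_\Xi = \prod_{\nu \in \Xi} G_\nu$.

\begin{lemma}\label{lem:forest}
Let $\Gamma((x_\eta)_{\eta \in J})$ be a consistent $G_\Xi$-invariant set of formulas over $C$, and let $\bar\eta$ be a finite meet-closed tuple. Then there is a type $q$ over $C$ such that $\Gamma \cup \bigcup_{g \in G_\Xi} q(x_{g\bar\eta})$ is consistent.
\end{lemma}
\begin{proof}
We use induction on the number of entries of $\bar\eta$ in the cones of $\Xi$, for all $\Xi$, $\Gamma$ and $\bar\eta$ at once. If there are none then $G_\Xi$ fixes $\bar\eta$, and we read off $q$ from any realisation of $\Gamma$.

Otherwise choose $\nu \in \Xi$ whose cone contains an entry. Let $\sigma$ be the least entry in that cone, and let $\beta$ be its level. Let $\bar t = (t_1 < \ldots < t_r)$, where $r \geq 0$, list those $t \in K$ for which the cone of $\sigma^\frown t$ contains an entry. A \emph{position} is a pair $p = (\sigma', \bar t')$ consisting of a node of level $\beta$ in the cone of $\nu$ and an increasing $r$-tuple in $K$. The group $G_\Xi$ acts transitively on positions, through its action on the nodes $\sigma'$ and ${\sigma'}^\frown t'_i$. Put
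\[
O_p = \{ g\bar\eta : g \in G_\Xi,\ g(\sigma, \bar t) = p \}, \qquad
\Xi_p = (\Xi \setminus \{\nu\}) \cup \{ {\sigma'}^\frown t'_i : 1 \leq i \leq r \}.
\]
The subgroup $G_{\Xi_p}$ of $G_\Xi$ fixes every position, so it preserves every $O_{p'}$. It is transitive on $O_p$, because two members of $O_p$ agree outside the cones of $\Xi_p$ and have the same shape inside each of them. Moreover, a member of $O_p$ has fewer entries in the cones of $\Xi_p$ than $\bar\eta$ has in those of $\Xi$.

We can therefore go through the positions in some well-order, applying the induction hypothesis at each step, to find types $q_p$ such that
\[
\Gamma' = \Gamma \cup \bigcup_p \bigcup_{\bar\zeta \in O_p} q_p(x_{\bar\zeta})
\]
is consistent. Indeed, the set built before step $p$ is $G_{\Xi_p}$-invariant, and limit steps are covered by compactness.

For each $\sigma'$, Fact \ref{fact:er} gives an infinite $K_{\sigma'} \subseteq K$ and a type $q_{\sigma'}$ with $q_{(\sigma', \bar t')} = q_{\sigma'}$ for all $\bar t'$ in $K_{\sigma'}$. Let $q$ be a colour as in Lemma \ref{lem:branch} for the colouring $\sigma' \mapsto q_{\sigma'}$. Any finite set of positions can be moved by $G_\nu$ to positions $p$ with $q_p = q$. To do this, first move their nodes to nodes $\sigma'$ of colour $q$, and then move the finitely many directions at each $\sigma'$ into $K_{\sigma'}$. So every finite subset of $\Gamma \cup \bigcup_g q(x_{g\bar\eta})$ is conjugate to a subset of $\Gamma'$.
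\end{proof}

\begin{repeated-theorem}[Theorem \ref{thm:trees}]
The tree $\T(\Lambda)$ has the modelling property in every thick theory. It has the modelling property in every positive theory if and only if $\Lambda$ is well-ordered.
\end{repeated-theorem}
\begin{proof}
First let $\Lambda$ be an ordinal $\alpha$. Given a consistent scheme, let $\Gamma$ say that $(x_\eta)_{\eta \in J}$ satisfies it. Apply Lemma \ref{lem:forest}, with $\Xi$ consisting of the root, to the meet-closure of a tuple of shape $A$. Restricting the resulting type verifies condition (i) of Lemma \ref{lem:reduction}.

Next let $\Lambda$ be arbitrary. Given $A$ and $B$, let $\Lambda_0$ be the finite set of levels in the meet-closure of a tuple of shape $B$. Padding with zeroes embeds $\T(\Lambda_0)$ in $\T(\Lambda)$. So the structure $X_{A,B}$ of $\T(\Lambda_0)$ maps to that of $\T(\Lambda)$. The former satisfies condition (iii) of Theorem \ref{thm:thick}, by the previous paragraph, and hence so does the latter.

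Finally suppose that $\beta_0 > \beta_1 > \ldots$ in $\Lambda$. We use a variant of the ultrametric theory in \cite[Example 4.3]{BY03a}. Let $T$ say that ${\sim_0} \subseteq {\sim_1} \subseteq \ldots$ are equivalence relations, with symbols for their complements, and that a unary predicate $P$ satisfies
\[
\forall x y\, (P(x) \wedge P(y) \wedge x \sim_n y \to x = y) \qquad (n < \omega).
\]
Disjoint unions witness JCP. By Remark \ref{rem:maximal}, every element of $\MM$ is $\sim_n$-equivalent to an element of $P$ for some $n$.

Make $\T(\Lambda)$ into a model with $P$ empty, by setting $\eta \sim_n \nu$ if and only if $\eta = \nu$ or $\ell(\eta \wedge \nu) \geq \beta_n$. Map it into $\MM$, and suppose that an indiscernible family $(b_\eta)$ satisfies the EM-type of the image. By indiscernibility there is a single $n$ such that every $b_\eta$ with $\ell(\eta) = \beta_0$ is $\sim_n$-equivalent to some $c_\eta \in P$. Take $\eta, \nu$ of level $\beta_0$ whose meet has level $\beta_{n+1}$. The EM-type gives $b_\eta \sim_{n+1} b_\nu$ and $b_\eta \not\sim_n b_\nu$. The former implies $c_\eta = c_\nu$, which contradicts the latter.
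\end{proof}

\begin{corollary}\label{cor:complexity}
Among structures with universe $\omega$ in the language of s-trees with countably many level predicates, those with the modelling property in every positive theory form a complete coanalytic set.
\end{corollary}
\begin{proof}
Configurations can be coded by natural numbers, naming each shape by a tuple that realises it. The condition in Theorem \ref{thm:general} then says that every set of natural numbers with certain closure properties contains certain elements. These requirements are arithmetical in $I$, so the condition is coanalytic. By Theorem \ref{thm:trees}, the map $\Lambda \mapsto \T(\Lambda)$ gives a Borel reduction of the set of well-orders of $\omega$ to it.
\end{proof}

\section{Modelling theorems for Ramsey classes}
By Theorem \ref{thm:thick}, what we need in thick theories are Ramsey theorems with a compact structure of colours. We derive these from a compact form of the Hales--Jewett theorem. Its proof adapts Shelah's insensitivity argument \cite{She88}, applying compactness after each use of the pigeonhole principle.

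Let $S$ be a finite non-empty alphabet and $\lambda$ an index set. A \emph{line} $L$ in $S^\lambda$ is given by a non-empty set of \emph{moving} coordinates and a letter at each other coordinate. The word $L(s)$ is obtained by writing $s$ at the moving coordinates. We view $S^\lambda$ as a structure whose one relation consists of the tuples $(L(s))_{s \in S}$.

\begin{proposition}\label{prop:hj}
Let $(Z,R)$ be compact, where $R \subseteq Z^S$. If $S^N \to (Z,R)$ for all $N < \omega$, then $(Z,R)$ has a loop.
\end{proposition}
\begin{proof}
We use induction on $|S|$, the case $|S| = 1$ being trivial. Fix distinct $a, b \in S$. Call a map on $S^j \times S^\lambda$ \emph{$j$-insensitive} if its value does not change when $a$ is replaced by $b$ in one of the first $j$ coordinates. We show by induction on $j$ that for every $N$ there is a $j$-insensitive homomorphism $S^j \times S^N \to Z$. For $j = 0$ this is the assumption.

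Suppose that it holds for $j$, fix $N$, and take an infinite cardinal $\lambda > |Z|$. Given finitely many words, their coordinates split into finitely many blocks on which all these words are constant. So compactness gives a $j$-insensitive homomorphism $h \colon S^j \times S^\lambda \times S^N \to Z$. For $\xi < \lambda$ let $w_\xi \in S^\lambda$ be $a$ below $\xi$ and $b$ from $\xi$ onwards. There are fewer than $\lambda$ maps $S^j \times S^N \to Z$, so $h(-, w_\xi, -) = h(-, w_\zeta, -)$ for some $\xi < \zeta$. Let $L$ be the line with moving coordinates $[\xi, \zeta)$ such that $L(a) = w_\zeta$ and $L(b) = w_\xi$. Then $(x,s,z) \mapsto h(x, L(s), z)$ is a $(j+1)$-insensitive homomorphism on $S^{j+1} \times S^N$.

Now let $S' = S \setminus \{b\}$, and let $R'$ consist of the tuples $(z_s)_{s \in S'}$ that lie in $R$ once we put $z_b = z_a$. A $j$-insensitive homomorphism $S^j \to (Z,R)$ restricts to a homomorphism $(S')^j \to (Z,R')$. By Remark \ref{rem:pp} and the induction hypothesis $R'$ has a loop, and hence so does $R$.
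\end{proof}

\begin{definition}
Fix a linear order on a finite field $\F$. For an ordinal $\lambda$, the \emph{ordered vector space} $\F^{(\lambda)}$ consists of the finitely supported vectors, compared at the last coordinate where they differ.
\end{definition}

The reduced echelon basis shows that every $k$-dimensional subspace is isomorphic to $\F^k$ as an ordered space. The isomorphism is unique, as the order is finite. The finite ordered spaces form a Ramsey class by the Graham--Leeb--Rothschild theorem \cite{GLR72}. The use of linear functionals as letters below follows Spencer's proof of that theorem \cite{Spe79}.

\begin{repeated-theorem}[Theorem \ref{thm:examples}(i)]
The ordered vector space $\F^{(\omega)}$ over a finite field $\F$ has the modelling property in every thick theory, but not in every positive theory.
\end{repeated-theorem}
\begin{proof}
Let $X_{A,B} \to Y$ with $Y$ compact. Taking spans identifies the tuples of shape $A$ with the subspaces of some dimension $k$. By a \emph{colouring} of an ordered space we mean an $E_B$-homomorphism from its $k$-dimensional subspaces to $Y$. Let $p_i$ delete the first $i$ coordinates. The \emph{$j$-profile} of a subspace $U$ consists of $p_j(U)$ and the numbers $\dim p_i(U)$ for $i < j$. Call a colouring \emph{$j$-canonical} if it depends only on $j$-profiles.

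We show by induction on $j$ that $\F^n$ has a $j$-canonical colouring for all $n \geq j$. For $j = 0$ this is given. For the step write $\F^n = \F^j \oplus \F \oplus W$. Let $S$ be the dual space of $W$, so that a word $s \in S^N$ is a linear map $W \to \F^N$. Let $\mathcal{U}$ be the set of $k$-dimensional subspaces of $\F^j \oplus W$, and for $U \in \mathcal{U}$ put
\[
U_s = \{ (x, s(w), w) : (x,w) \in U \} \subseteq \F^j \oplus \F^N \oplus W.
\]
Let $Z = Y^{\mathcal{U}}$. Let $R \subseteq Z^S$ consist of the tuples $((h(U_s))_{U \in \mathcal{U}})_{s \in S}$, where $h$ ranges over the $j$-canonical colourings of $\F^n$. By Remark \ref{rem:pp} the structure $(Z,R)$ is compact.

Given $N$, take a $j$-canonical colouring $h_N$ of $\F^j \oplus \F^N \oplus W$. We claim that $s \mapsto (h_N(U_s))_{U \in \mathcal{U}}$ is a homomorphism $S^N \to (Z,R)$. Let $L$ be a line, and let $e \in \F^N$ be the indicator vector of its moving coordinates. Then
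\[
\iota(x,t,w) = (x,\ L(0)(w) + te,\ w)
\]
is an order-preserving linear embedding of $\F^n$, and $\iota(U_s) = U_{L(s)}$ for $s \in S$. It sends subspaces with equal $j$-profiles to subspaces with equal $j$-profiles. So $h_N \circ \iota$ is a $j$-canonical colouring, which proves the claim.

By Proposition \ref{prop:hj} there is a $j$-canonical colouring $h$ of $\F^n$ with $h(U_s) = h(U_0)$ for all $U \in \mathcal{U}$ and $s \in S$. Let $U'$ be a $k$-dimensional subspace of $\F^n$. If $\dim p_j(U') > \dim p_{j+1}(U')$ then $p_j(U') = \F \oplus p_{j+1}(U')$, so the $(j+1)$-profile of $U'$ determines its $j$-profile. Otherwise $U' = U_s$ for some $U$ and $s$, and the $(j+1)$-profile of $U'$ determines the $j$-profile of $U_0$. So $h$ is $(j+1)$-canonical, completing the induction.

In $\F^n$ the $n$-profile of $U$ records only its $k$ \emph{pivots}, the last non-zero coordinates of its non-zero vectors. By compactness every $\F^{(\lambda)}$ thus has a colouring that depends only on sets of pivots. For large $\lambda$, Fact \ref{fact:er} gives infinitely many coordinates on whose span this colouring is constant. That span contains a tuple of shape $B$, so $Y$ has a loop and Theorem \ref{thm:thick} applies.

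For the second assertion let $T$ be the theory of $\F$-vector spaces with inequality and a predicate $P$ for a linearly independent set. Direct sums witness JCP. By Remark \ref{rem:maximal} the set $P$ is a basis of $\MM$. The number of basis vectors in the support of an element is determined by its type. Map $\F^{(\omega)}$, with $P$ empty, into $\MM$. An indiscernible family satisfying the EM-type of the image is an injective linear map $\F^{(\omega)} \to \MM$. Single vectors have finitely many shapes, so supports have bounded size on its image. However, a subspace of dimension $n$ projects onto some $n$ coordinates, so it contains a vector whose support has size at least $n$.
\end{proof}

We now adapt the partite construction of Ne\v{s}et\v{r}il and R\"odl \cite{NR89}, in the iterated form due to Hubi\v{c}ka and Ne\v{s}et\v{r}il \cite{HN19}. We work with a group action, since Section \ref{sec:application} needs that generality.

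\begin{definition}\label{def:complex}
Fix a group $G$ acting on a set $\Omega$, a tuple $\bar b$ of $k$ distinct elements of $\Omega$, and subtuples $\bar b|u_1, \ldots, \bar b|u_m$ lying in one orbit $A$ of $r$-tuples.
\begin{itemize}
\item A \emph{complex} is a finite set $Q$ with a set of $k$-tuples of distinct elements, called \emph{cells}. A subtuple $c|u$ of a cell is a \emph{face}, and the orbit of $\bar b|u$ is a \emph{label} of that face.
\item A \emph{placement} of $U \subseteq Q$ is a map $U \to \Omega$ that sends each face within $U$ into each of its labels. We call $Q$ \emph{$n$-admissible} if every set of at most $n$ points has a placement. In that case a face with at most $n$ entries has only one label.
\item A complex \emph{over} a complex $D$ is a complex $Q$ with a map $\pi \colon Q \to D$ sending cells to cells. It is \emph{conformal} if $\pi$ maps every clique into a cell, where a \emph{clique} is a set any two points of which lie in a common cell.
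\item For a structure $Y$ with one $m$-ary relation, a \emph{$Y$-colouring} of $Q$ is a map $h \colon Q^r \to Y$ such that $(h(c|u_1), \ldots, h(c|u_m))$ is an edge for each cell $c$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:partite}
Let $Y$ be compact and let $D$ be $n$-admissible. If every $(n+1)$-admissible complex over $D$ has a $Y$-colouring, then so does $D$. For $n \geq 1$ it suffices to assume this for conformal complexes over $D$.
\end{lemma}
\begin{proof}
Call $\pi \colon Q \to D$ a \emph{picture} if $Q$ is $(n+1)$-admissible and, in case $n \geq 1$, conformal. We first describe how to enlarge a picture $Q$. Let $e = (e_1, \ldots, e_r)$ be a face of $D$ with label $A$. Let $S$ be the set of faces of $Q$ with label $A$ that $\pi$ sends to $e$, and suppose that $S \neq \emptyset$. For $N \geq 1$ define the \emph{core}
\[
Q_* = \bigsqcup_{i=1}^r \pi^{-1}(e_i)^N.
\]
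A word $w \in S^N$ determines an $r$-tuple $\hat w$ in $Q_*$, whose $i$th entry lists the $i$th entries of the letters of $w$. A line $L$ in $S^N$ determines an injection $g_L \colon \pi^{-1}\{e_1, \ldots, e_r\} \to Q_*$ as follows. If $\pi(v) = e_i$, then $g_L(v)$ has $v$ at the moving coordinates and $s_i$ at any coordinate where $L$ has the fixed letter $s$. Note that $g_L(s) = \widehat{L(s)}$ for $s \in S$. Let $Q_N$ be obtained by attaching to $Q_*$, for each line $L$, a fresh copy $Q_L$ of $Q$ along $g_L$. Its cells are those of the copies, and it has an evident map $\pi$ to $D$.

\emph{Claim 1. If a face of $Q_{L'}$ with label $\sigma$ and at most $n+1$ entries lies within $Q_L$, then it is a face of $Q_L$ with label $\sigma$.}

We may assume $L \neq L'$. The face is then $g_L(\bar v) = g_{L'}(\bar v')$, where $\bar v'$ has label $\sigma$ in $Q$. If the lines share a moving coordinate then $\bar v = \bar v'$. Otherwise, looking at a moving coordinate of each line shows that $\bar v = s|u$ and $\bar v' = s'|u$, for letters $s, s' \in S$ and the same $u$. As $s$ and $s'$ have label $A$, the tuples $\bar v$ and $\bar v'$ are faces with a common label. This label is $\sigma$, since $Q$ is $(n+1)$-admissible.

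\emph{Claim 2. The complex $Q_N$ is a picture.}

Let $U \subseteq Q_N$ have at most $n+1$ points. If $|\pi(U)| \leq n$, compose $\pi$ with a placement of $\pi(U)$. If $U$ lies in some $Q_L$, use Claim 1. So assume that $|U| = n+1$, that $\pi$ is injective on $U$, and that $U$ lies in no $Q_L$. Every face within $U$ then has at most $n$ entries.

If $U \subseteq Q_*$, send the point over $e_i$, if there is one, to the $i$th entry of a fixed member of $A$. This is a placement, since a face within $U$ projects to a subtuple of $e$ that has only one label in $D$. Otherwise $U$ meets some $Q_L \setminus Q_*$. Put $U' = U \cap Q_L$ and $U'' = U \setminus (Q_L \setminus Q_*)$. These are proper subsets of $U$, and every face within $U$ lies within one of them. Choose placements of $\pi(U')$ and $\pi(U'')$. The intersection of these two sets is empty or is enumerated by a subtuple of $e$. So the placements agree there after we apply an element of $G$ to one of them, and together they yield a placement of $U$.

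Finally let $n \geq 1$. A clique within $Q_*$ is mapped into $e$. Any other clique meets some $Q_L \setminus Q_*$, so it lies in $Q_L$, and it is a clique of $Q_L$ by Claim 1. Thus $Q_N$ is conformal, which proves Claim 2.

List the faces of $D$ with label $A$ as $e^1, \ldots, e^t$. Call a $Y$-colouring of a picture \emph{$j$-canonical} if for each $i \leq j$ it is constant on the faces with label $A$ over $e^i$. We show by induction on $j$ that every picture $Q$ has a $j$-canonical colouring. For $j = 0$ this is the assumption. For the step apply the construction above with $e = e^{j+1}$; there is nothing to do if $S$ is empty. Let $R \subseteq Y^S$ consist of the restrictions to $S$ of the $j$-canonical colourings of $Q$. By Remark \ref{rem:pp} the structure $(Y,R)$ is compact. By Claim 2 each $Q_N$ has a $j$-canonical colouring $h_N$. Its restrictions to the copies $Q_L$ show that $w \mapsto h_N(\hat w)$ is a homomorphism $S^N \to (Y,R)$. Proposition \ref{prop:hj} gives a loop in $R$, which comes from a $(j+1)$-canonical colouring of $Q$.

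The disjoint union of the cells of $D$ is a picture, and a $t$-canonical colouring of it induces a $Y$-colouring of $D$.
\end{proof}

Let $D_M$ be the complex on $\{1, \ldots, M\}$ whose cells are the increasing $k$-tuples.

\begin{corollary}\label{cor:sparse}
Let $Y$ be compact.
\begin{enumerate}
\item If for some $n$ every $n$-admissible complex over $D$ has a $Y$-colouring, then so does $D$.
\item If $u_1, \ldots, u_m$ are increasing and every $D_M$ has a $Y$-colouring, then $Y$ has a loop.
\end{enumerate}
\end{corollary}
\begin{proof}
A complex over a complex over $D$ is a complex over $D$. So Lemma \ref{lem:partite} lets us lower $n$ by one in the hypothesis of (i), until we reach $n = 0$, and $D$ itself is $0$-admissible. For (ii), compactness gives a colouring of the analogous complex on any ordinal. Apply Fact \ref{fact:er} to its values on increasing $r$-tuples.
\end{proof}

\begin{definition}
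Let $\L$ be a relational language containing $<$. An $\L$-structure is \emph{ordered} if $<$ is a linear order, and \emph{irreducible} if any two distinct points occur together in a related tuple. A \emph{homomorphism-embedding} is a homomorphism that is an embedding on each irreducible substructure.

An ordered homogeneous $\L$-structure $I$ satisfies the \emph{Hubi\v{c}ka--Ne\v{s}et\v{r}il condition} if for every finite ordered $\L$-structure $F_0$ there is $n \geq 1$ with the following property. A finite $\L$-structure has a homomorphism-embedding to $I$ whenever it has one to $F_0$ and each of its substructures with at most $n$ points has one to $I$.
\end{definition}

Up to phrasing, this is the hypothesis in \cite{HN19} that the age of $I$ is a locally finite subclass of the finite ordered $\L$-structures. It holds with $n = |F_0|$ for free amalgamation classes with a free order, and for partial orders with a linear extension. It holds for ordered rational metric spaces with $n$ large compared to the ratios of distances in $F_0$.

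\begin{repeated-theorem}[Theorem \ref{thm:examples}(ii)]
Every ordered homogeneous relational structure that satisfies the Hubi\v{c}ka--Ne\v{s}et\v{r}il condition has the modelling property in every thick theory.
\end{repeated-theorem}
\begin{proof}
Let $X_{A,B} \to Y$ with $Y$ compact. After permuting entries, $A$ and $B$ are shapes of increasing tuples. Take $\Omega = I$ and $G = \Aut(I)$, so that shapes are orbits. Let $\bar b$ have shape $B$ and let $u_1, \ldots, u_m$ be as in Definition \ref{def:XA}. By Theorem \ref{thm:thick} and Corollary \ref{cor:sparse} it suffices to find a $Y$-colouring of each $k$-admissible complex $D$ over any $D_M$.

Copy the relations of $\bar b$ onto each cell of $D$. By $k$-admissibility the cells agree where they overlap. Extend $<$ to a linear order for which the map to $D_M$ is weakly increasing. This gives an ordered $\L$-structure $F_0$ in which each cell is an embedded copy of $\bar b$. Let $n$ be the number provided for $F_0$. By Corollary \ref{cor:sparse}(i) it suffices to colour each $n$-admissible $D'$ over $D$. By Lemma \ref{lem:partite} it then suffices to colour each conformal $\pi \colon Q \to D'$.

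Let a relation hold of a tuple in $Q$ if its entries form a clique and it holds of their images in $F_0$. The map to $F_0$ is injective on cliques, and the irreducible substructures of $Q$ are exactly the cliques. So this map is a homomorphism-embedding. If $U \subseteq Q$ has at most $n$ points, compose $\pi$ with a placement of $\pi(U)$. By conformality each clique in $U$ goes to a face of $D'$, so this is a homomorphism-embedding $U \to I$. Hence there is a homomorphism-embedding $Q \to I$. It sends cells to tuples of shape $B$, and composing with $X_{A,B} \to Y$ yields a $Y$-colouring of $Q$.
\end{proof}

\section{An application: the failure of Scow's theorem}\label{sec:application}
Taylor \cite{Tay69} obtained a compact graph of infinite chromatic number from finite graphs with growing chromatic number and no short odd cycles. We build a Ramsey class on a similar principle, making each Ramsey witness look locally like its predecessor. Here a \emph{graph} is a structure with one binary relation. Automorphisms of a graph are not required to preserve any order that we put on its vertices.

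\begin{fact}[Herwig--Lascar {\cite[Theorem 3.2]{HL00}}]\label{fact:hl}
Let $\mathcal{F}$ be a finite set of finite graphs, none of which maps to the graph $M$. Let $Q$ be a finite induced subgraph of $M$, and let $p_1, \ldots, p_t$ be partial automorphisms of $Q$ that extend to automorphisms of $M$. Then $Q$ is an induced subgraph of a finite graph to which no member of $\mathcal{F}$ maps, and in which each $p_i$ extends to an automorphism.
\end{fact}

\begin{lemma}\label{lem:step}
Let $H$ be a finite non-empty loopless graph with a linear order, and let $N \geq 2$. Then $H$ is an induced ordered subgraph of a finite graph $H'$ with a linear order such that:
\begin{enumerate}
\item every automorphism of $H$ extends to an automorphism of $H'$;
\item for each $\Aut(H)$-orbit $A$ of $r$-tuples and each $2$-colouring of $(H')^r$ there is $g \in \Aut(H')$, increasing on $H$, such that $g(\bar a)$ has the same colour for all increasing $\bar a \in A$;
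\item every subgraph of $H'$ with at most $N$ vertices maps to $H$; in particular $H'$ is loopless.
\end{enumerate}
\end{lemma}
\begin{proof}
In Definition \ref{def:complex} take $\Omega = H$ and $G = \Aut(H)$, and let $\bar b$ enumerate $H$ in increasing order. We regard cells as injections defined on $H$. For an orbit $A$ containing an increasing tuple, let $\bar b|u_1, \ldots, \bar b|u_m$ be its increasing members. Let $Y$ be $\{0,1\}$ with the non-constant $m$-tuples as edges. It has no loop, so by Corollary \ref{cor:sparse} some $N$-admissible complex over some $D_M$ has no $Y$-colouring. Let $Q$ be the disjoint union of these complexes, one for each $A$. It is $N$-admissible, and we can order it so that all cells are increasing.

Let $p_1, \ldots, p_t$ be the partial maps $c' \gamma c^{-1}$ of $Q$, where $c, c'$ are cells and $\gamma \in G$. Let $\Phi$ be the free group on $p_1, \ldots, p_t$. Form an infinite complex $\tilde Q$ from $\Phi \times Q$ by identifying $(w p_i, x)$ with $(w, p_i(x))$ for all $x$ in the domain of $p_i$. Since the Cayley graph of $\Phi$ is a tree, each copy $\{w\} \times Q$ injects into $\tilde Q$. We identify $Q$ with $\{1\} \times Q$. The group $\Phi$ acts on $\tilde Q$ from the left, permuting the cells, and the generator $p_i$ extends the partial map $p_i$.

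We claim that $\tilde Q$ is $N$-admissible. It suffices to check this for the union of the copies in a finite subtree. Such a union is built by attaching one copy at a time. Each new copy meets the previous union in a set that underlies a cell on both sides, and these two cells differ by an element of $G$, so they give the same labels. A set of at most $N$ points can be placed on each side. The two placements agree on the overlap after applying an element of $G$ to one of them. This proves the claim.

Make $\tilde Q$ into a graph whose edges are the images of the edges of $H$ under cells. By $2$-admissibility each cell is an embedding of graphs. The group $\Phi$ acts by automorphisms, and placements are homomorphisms to $H$. Let $\mathcal{F}$ consist of the graphs with at most $N$ vertices that do not map to $H$. None of them maps to $\tilde Q$, so Fact \ref{fact:hl} gives a finite graph $H' \supseteq Q$ that satisfies (iii) and in which each $p_i$ extends to an automorphism.

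Extend the order of $Q$ to $H'$, and identify $H$ with its image under one cell $c$. Extending the maps $c \gamma c^{-1}$ gives (i). A $2$-colouring as in (ii) does not restrict to a $Y$-colouring of the complex chosen for $A$. So for some cell $c'$ the faces $c'|u_1, \ldots, c'|u_m$ have one colour, and we let $g$ extend $c' c^{-1}$.
\end{proof}

\begin{repeated-theorem}[Theorem \ref{thm:counterexample}]
There is a countable ordered homogeneous relational structure whose age is a Ramsey class, and which fails to have the modelling property in some semi-Hausdorff, hence thick, theory.
\end{repeated-theorem}
\begin{proof}
Let $H_0$ consist of two ordered vertices joined in both directions. Obtain $H_{n+1}$ from $H_n$ by Lemma \ref{lem:step}, using
\[
N_n = (n+1)(|H_n| + 1)^2.
\]
Let $I = \bigcup_n H_n$ as an ordered set. Call two increasing tuples \emph{equivalent} if they are conjugate under some $\Aut(H_n)$. By Lemma \ref{lem:step}(i) they are then conjugate for all larger $n$, so this is an equivalence relation. Equip $I$ with its order and with one relation for each equivalence class. Increasing tuples then have the same shape exactly when they are equivalent.

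The age of $I$ is a Ramsey class. Indeed, given finite substructures $A \subseteq B$, choose $n$ such that $B \subseteq H_n$ and the increasing enumerations of all copies of $A$ in $B$ are conjugate under $\Aut(H_n)$. An automorphism of $H_{n+1}$ that is increasing on $H_n$ restricts to an embedding of $B$ into $I$. So by Lemma \ref{lem:step}(ii), every $2$-colouring of the copies of $A$ in $H_{n+1}$ is constant within some copy of $B$.

Let $\I$ be the ideal of finite graphs that map to some $H_n$. No member of $\I$ has a loop. We show that $\I$ is closed under the pigeonhole rule. Suppose that $K_r(F,v,w) \in \I$ for all $r$. Take $n = |F|$ and $r = |H_n| + 1$, so that $K_r(F,v,w)$ has at most $N_n$ vertices. It maps to some $H_l$. If $l > n$ then its image has at most $N_{l-1}$ vertices, so it also maps to $H_{l-1}$ by Lemma \ref{lem:step}(iii). Repeating this we get a homomorphism to $H_n$. Two of the $r$ main points have the same image, and hence $F/(v=w) \to H_n$.

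The two vertices of $H_0$ have the same shape $A$. Let $B$ be the shape of the increasing pair that they form. Every pair of shape $B$ is an edge of some $H_n$, so the finite parts of $X_{A,B}$ lie in $\I$. The pigeonhole closure of $X_{A,B}$ is therefore contained in $\I$, and it contains no structure with a loop. By Theorem \ref{thm:thick}, $I$ fails to have the modelling property in some semi-Hausdorff theory.

Finally, a Ramsey age has the amalgamation property \cite[Theorem 4.2]{Nes05}. So we may replace $I$ by the Fra\"iss\'e limit of its age, which realises the same shapes.
\end{proof}

\begin{remark}
The structure in Theorem \ref{thm:counterexample} has an infinite language. We do not know whether every $\omega$-categorical homogeneous Ramsey structure has the modelling property in all thick theories. By Theorem \ref{thm:examples}(i) this is false for arbitrary positive theories. For those we do not know whether there is a counterexample that is homogeneous in a finite relational language.
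\end{remark}

\end{document}
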